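\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tozero}{\overleftarrow}
\newcommand{\toinf}{\overrightarrow}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Zeros and poles of real solutions of Painlev\'e III]
{The Painlev\'e III equation of type $(0,0,4,-4)$, a monotone function,
and the order of the real zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

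\begin{abstract}
Guest and Hertling showed that the zeros and poles of a real solution of
$P_{III}(0,0,4,-4)$ on $\R_{>0}$ follow one of 14 patterns, and that the
monodromy data decide which one. We give an elementary proof of the whole
theorem. The patterns are derived from the equation itself, using one function
which increases as long as $|f|<1$. They are then matched with the monodromy
data by inspecting the associated linear system on a segment and on a half
circle. No asymptotic formulae for Painlev\'e functions, no inverse monodromy
problem and no moduli spaces are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note is about the order in which zeros and poles occur along a real
solution of the Painlev\'e equation $P_{III}(0,0,4,-4)$. That order is described
by the main theorem of Guest and Hertling \cite[theorem 1.6]{GH15}, and our
purpose is to prove their theorem by elementary means.

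\medskip\noindent{\em The approach}

The proof in \cite{GH15} starts from the monodromy data, finds the behaviour of
the solutions at $0$ and at $\infty$, and then studies all solutions together in
order to control what happens in between. We go in the opposite direction, and
treat one solution at a time. The main observation is that a solution which has
once crossed one of the values $\pm1$ runs monotonically around
$\R\cup\{\infty\}$ from then on. This leaves very few possibilities, and the
monodromy data can be recognized at points where the linear system is
especially simple.

\medskip\noindent{\em Outline}

Sections \ref{s1.1} and \ref{s1.2} lead up to the theorem, and section
\ref{s1.3} discusses earlier work. Section \ref{s2} finds the possible sequences
of zeros and poles, without reference to monodromy. Section \ref{s3} defines the
monodromy data, section \ref{s4} locates them, and section \ref{s5} completes
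the proof.

\subsection{The equation, its zeros and its poles}\label{s1.1}

A {\em real solution} is a function $f\not\equiv0$ which is meromorphic near
$\R_{>0}$, is real on $\R_{>0}$, and satisfies
\begin{equation}\label{P}
f''=\frac{f'^2}{f}-\frac{f'}{x}+4f^3-\frac4f .
\end{equation}
Throughout, a prime means $\partial_x$ and a dot means $x\partial_x$. With
$g:=\dot f/(2f)$, the equation becomes
\begin{equation}\label{sys}
\dot f=2fg,\qquad \dot g=2x^2(f^2-f^{-2}).
\end{equation}
It has the symmetries $(f,g)\mapsto(-f,g)$ and $(f,g)\mapsto(f^{-1},-g)$.

Multiplying \eqref{P} by $f$, one sees that $f'=\pm2$ at a zero. Such a zero is
denoted $[0\pm]$. Likewise $(f^{-1})'=\pm2$ at a pole, which is denoted
$[\infty\pm]$. In both cases the sign in the symbol is the sign of $f$ just
after the point, and $f$ changes sign there. So these signs alternate along
$\R_{>0}$.

We use the {\em types} of \cite{GH15}. On an interval $(0,x_0]$, the type
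$\tozero{>0}$ means that $f$ is finite and positive. The type
$\tozero{[0+][0-]}$ means that the zeros and poles in the interval form the
infinite sequence $\cdots[0+][0-][0+][0-]$. On $[x_0,\infty)$, the type
$\toinf{[0-][\infty+]}$ means that they form the infinite sequence
$[0-][\infty+][0-][\infty+]\cdots$. The other types are read in the same way.
The order of the two symbols under an arrow depends on $x_0$, and we do not
distinguish the two orders.

\subsection{The monodromy data and the theorem}\label{s1.2}

The monodromy data of a real solution (definition \ref{t3.1}) consist of a
Stokes parameter $s$ and a connection matrix
\begin{equation}\label{B}
B=\begin{pmatrix}b_1&b_2\\-b_2&b_1+sb_2\end{pmatrix}.
\end{equation}
The numbers $s$, $b_5:=b_1+\frac12sb_2$ and $b_6:=ib_2$ are real, and
\begin{equation}\label{V}
b_5^2+(\tfrac14s^2-1)\,b_6^2=1 .
\end{equation}
Thus $b_6=0$ means $B=\pm{\bf 1}_2$, and $|s|\le2$ forces $|b_5|\ge1$. So the
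left column of each table below divides the surface \eqref{V} into four parts.
Of the 16 intersections two are empty, and the other 14 are the {\em strata}.

\begin{theorem}\label{t1.1} {\rm(Guest and Hertling)}
Let $f$ be a real solution with monodromy data $(s,B)$.

(a) Its type near $\infty$ is given by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c}
B={\bf 1}_2&\toinf{>0}\\
B=-{\bf 1}_2&\toinf{<0}\\
b_6<0&\toinf{[0-][\infty+]}\\
b_6>0&\toinf{[0+][\infty-]}
\end{array}
\]

(b) Its type near $0$ is given by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c}
|s|\le2,\ b_5\ge1&\tozero{>0}\\
|s|\le2,\ b_5\le-1&\tozero{<0}\\
s>2&\tozero{[0+][0-]}\\
s<-2&\tozero{[\infty+][\infty-]}
\end{array}
\]

(c) There is no mixed zone: for some $x_0>0$ with $f(x_0)\ne0,\infty$, the type
in (b) holds on all of $(0,x_0]$ and the type in (a) holds on all of
$[x_0,\infty)$. Hence the stratum determines the whole sequence of zeros and
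poles.

(d) Each of the 14 strata contains the monodromy data of a real solution.
\end{theorem}

Parts (a)--(c) are \cite[theorem 1.6]{GH15}. Part (d) is the statement in
\cite[theorem 18.4]{GH15} that all 14 possibilities occur.

\subsection{Related work}\label{s1.3}

The solutions without zeros and poles near $\infty$ go back to McCoy, Tracy and
Wu \cite{MTW77}. The linear system is that of Flaschka and Newell \cite{FN80},
and its use for this equation was developed in \cite{IN86} and \cite{FIKN06}.

In \cite{GH15}, part (a) is obtained from the theory of nilpotent orbits of TERP
structures \cite{HS07}, \cite{Mo11}, and part (b) from the asymptotic formulae
of Niles \cite{Ni09}. Part (c) and the finer information in (a) come from
following the zeros and poles, as sheets of coverings, over 26 pieces of the
surface \eqref{V}. Part (d) comes from the Riemann-Hilbert correspondence.

More recently Its, Miyahara and Yattselev \cite{IMY24} derived precise
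asymptotics at $\infty$ by nonlinear steepest descent, and connected them with
those of Niles; see also \cite{MY26}. This gives another route to the behaviour
at the two ends, with much more quantitative information than we obtain. We
know of no earlier proof of (c) besides the one in \cite{GH15}.

Several of our ingredients are borrowed. The function $K$ in section \ref{s2}
is, up to normalization and a multiple of $x^2$, a Hamiltonian of the equation
$P_{III}(D_8)$ satisfied by $f^2$ (cf.\ \cite{OKSK06}). Correcting a Hamiltonian
so that it stays finite at the poles is the usual device in direct proofs of the
Painlev\'e property \cite{HL01}, \cite{GLSh02}. The symmetries of the linear
system and the square root $T$ of minus the monodromy are in \cite{GH15}.
Computing Stokes data from the eigenvalues of a root of the monodromy as $x\to0$
is familiar from the work of Guest, Its and Lin \cite{GIL15}. What is added here
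is the use of the monotonicity of $K$ to obtain the global classification, and
the sign arguments of section \ref{s4}.

The proof relies only on textbook facts about ordinary differential equations:
Sturm comparison, Gronwall's inequality, and the existence of the recessive
solution at an irregular singularity, stated in section \ref{s3}. The
bijectivity of the monodromy map, a separate result of \cite{GH15}, is neither
used nor reproved.

\section{A monotone function and the sequences of zeros and poles}\label{s2}

\noindent
Everything in this section follows from the identities in lemma \ref{t2.1}. Put
\begin{equation}\label{K}
K:=(g-\tfrac12)^2-x^2(f^{-1}-f)^2,\qquad w:=f/x .
\end{equation}

\begin{lemma}\label{t2.1}
$K$ is real analytic away from the poles of $f$, and
\begin{align}
\dot K&=4x^2(1-f^2),\label{dK}\\
\ddot w&=\bigl(4K-8x^2(1-f^2)\bigr)\,w,\label{ddw}\\
\dot w^2&=4Kw^2+4(1-f^2)^2,\label{dw}\\
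\dot f\,(\dot f-2f)&=(4K-1)f^2+4x^2(1-f^2)^2.\label{df}
\end{align}
\end{lemma}

\pf By \eqref{sys},
\[
\dot K=(2g-1)\,2x^2(f^2-f^{-2})-2x^2(f^{-1}-f)^2-4gx^2(f^2-f^{-2}),
\]
which simplifies to \eqref{dK}. As $K$ is meromorphic, \eqref{dK} shows that it
has no pole at a zero of $f$. Next, $\dot w=(2g-1)w$ and
$\ddot w=((2g-1)^2+2\dot g)w$. Substituting
$(2g-1)^2=4K+4x^2(f^{-1}-f)^2$ gives \eqref{dw} and \eqref{ddw}. Finally,
\eqref{df} is \eqref{dw} multiplied by $x^2$, because $x\dot w=\dot f-f$.
\epf

\begin{lemma}\label{t2.2}
Suppose that $|f|<1$ immediately to the right of a point $p>0$, and that
$K(p)>\frac14$. Then there is a smallest $q>p$ with $|f(q)|=1$, and $f'\neq0$ on
$[p,q]$.
\end{lemma}

\pf Let $(p,q)$, with $q\le\infty$, be the maximal interval starting at $p$ on
which $|f|<1$. There $K$ increases, so the right hand side of \eqref{df} is at
least $(4K(p)-1)f^2+4p^2(1-f^2)^2$. This has a positive lower bound, and hence
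so has $|\dot f|$. But $\dot f$ is the derivative of the bounded function $f$
with respect to $\log x$. Therefore $q<\infty$.
\epf

Call a point where $f=\pm1$ a {\em crossing}. For the rest of this section $f$
is not one of the constant solutions $\pm1$. Then the crossings are isolated,
and $g\ne0$ at each of them, by uniqueness for \eqref{sys}.

\begin{proposition}\label{t2.3}
One of the following two cases holds.

(I) There is no crossing. Then $f$ tends to $1$ or to $-1$ as $x\to\infty$. If
$|f|<1$, then $K\le\frac14$ and $\int_1^\infty x(1-f^2)\,dx<\infty$.

(II) The crossings form a sequence $c_1<c_2<\cdots$ tending to $\infty$, and
$f(c_{n+1})=-f(c_n)$. On $[c_1,\infty)$, away from the poles, $f'$ has a
constant sign $\varepsilon$. There $f$ has type $\toinf{[0+][\infty-]}$ if
$\varepsilon=1$, and type $\toinf{[0-][\infty+]}$ if $\varepsilon=-1$.
\end{proposition}

\pf {\bf 1st case:} There is no crossing. After replacing $f$ by $f^{-1}$ if
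necessary, $|f|<1$ everywhere. Lemma \ref{t2.2} gives $K\le\frac14$, and then
\eqref{dK} gives the convergence of the integral. By \eqref{df},
$|\dot f|\le2+2x$. So on $[1,\infty)$ the positive function $1-f^2$ is
integrable and has a bounded derivative. Hence it tends to $0$.

{\bf 2nd case:} There is a crossing $p$. After replacing $f$ by $f^{-1}$ if
necessary, $g(p)<0$. Then $|f|<1$ just after $p$, and
$K(p)=(|g(p)|+\frac12)^2>\frac14$. By lemma \ref{t2.2} there is a next crossing
$q$, and on $[p,q]$ the solution moves from $f(p)$ to $-f(p)$ with $f'\ne0$. In
particular it has exactly one zero there, and $g(q)>0$. From
$(g(q)-\frac12)^2=K(q)>K(p)$ we get
\begin{equation}\label{gain}
|g(q)|>|g(p)|+1 .
\end{equation}
Thus every crossing has a successor, and by \eqref{gain} it has only finitely
many predecessors. Between consecutive crossings, $f$ or $f^{-1}$ passes
monotonically through $[-1,1]$. These two alternatives take turns, since
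$|f|-1$ changes sign at each crossing. So zeros and poles alternate and $f'$
keeps its sign $\varepsilon$. At a zero $f'=2\varepsilon$, and at a pole
$(f^{-1})'=-2\varepsilon$.
\epf

Put $c:=\infty$ in case (I) and $c:=c_1$ in case (II). On $(0,c)$ either
$|f|<1$ or $|f^{-1}|<1$, so it is enough to consider the first possibility.

\begin{proposition}\label{t2.4}
Suppose that $|f|<1$ on $(0,c)$. Then $\kappa:=\lim_{x\to0}K(x)$ exists and is
finite.

(a) If $\kappa<0$, then $f$ has type $\tozero{[0+][0-]}$ on $(0,x_0]$ for every
$x_0<c$ with $f(x_0)\ne0$. There is a sequence $x_n\to0$ with $f(x_n)>0$ and
$g(x_n)=\frac12$.

(b) If $\kappa\ge0$, then $f$ has at most one zero in $(0,c)$, and none in case
(I). Moreover $\kappa\le\frac14$, the function $g$ is bounded near $0$, and
$(g-\frac12)/x\to-\infty$ along some sequence $x_n\to0$.
\end{proposition}

\pf The limit exists because $0<K'\le4x$ on $(0,c)$.

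(a) For small $x$ the coefficient of $w$ in \eqref{ddw} is less than
$2\kappa<0$. By Sturm comparison in the variable $\log x$, the zeros of $w$
accumulate at $0$. There are no poles in $(0,c)$, so the type is as stated. For
$x_n$ take positive local maxima of $w$, and recall that $\dot w=(2g-1)w$.

(b) Now $K>0$ on $(0,c)$, so $\dot w\ne0$ there by \eqref{dw}. Thus $w$ is
strictly monotone and has at most one zero. In case (I) it has none, because
$w\to0$ as $x\to\infty$.

If $w$ were bounded near $0$, then $f=xw$ would tend to $0$ and \eqref{dw} would
give $|\dot w|\ge1$ near $0$, which is incompatible with boundedness. So
$|w|\to\infty$ monotonically as $x\to0$. Hence $(\log|w|)'=(2g-1)/x$ is negative
and unbounded near $0$, which provides the $x_n$. Also
$x(f^{-1}-f)=(1-f^2)/w\to0$, so \eqref{K} shows $g\to\frac12-\sqrt\kappa$. A
negative limit would force $|f|\to\infty$. Therefore $\kappa\le\frac14$.
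\epf

\section{Useful formulae for the monodromy data}\label{s3}

\noindent
This section contains no new results. It puts the monodromy data into a form
suited to section \ref{s4}. Write
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. At a
point $x$ with $f(x)\ne0,\infty$, consider the system
\begin{equation}\label{A}
z\partial_zY=AY,\qquad
A=\begin{pmatrix}g&x(zf^{-2}-z^{-1})\\x(zf^2-z^{-1})&-g\end{pmatrix}
\end{equation}
on the universal covering of $\C^*$. As $\tr A=0$, the determinant of two
solutions does not depend on $z$.

We use the following case of the classical existence theorem at an irregular
singularity (see \cite{Si90} or \cite[ch.\ 1]{FIKN06}). There is a unique
solution $y=(y_1,y_2)^t$ with
\begin{equation}\label{y}
y(z)=\bigl((1,-1)^t+O(z)\bigr)\,e^{-x/z}\qquad(z\to0)
\end{equation}
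in closed subsectors of $|\arg(z/x)|<\frac32\pi$. It depends holomorphically on
the parameters $(x,f,g)$, and \eqref{y} is locally uniform in them. Every
solution which tends to $0$ along the ray $\arg z=\arg x$ is a multiple of $y$.
By uniqueness, $y$ is real for $z>0$ when $x>0$ and $f,g$ are real.

If $Y$ solves \eqref{A}, then so do
\begin{equation}\label{T}
(TY)(z):=-i\sigma_3Y(ze^{\pi i}),\qquad
\widehat Y(z):=-\begin{pmatrix}0&f^{-1}\\f&0\end{pmatrix}Y(1/z).
\end{equation}
The operator $T$ on the space of solutions has determinant $1$. Letting $z\to0$
along $\arg(z/x)=-\frac12\pi$ gives
\begin{equation}\label{W}
\det(y,Ty)=-2i .
\end{equation}

\begin{definition}\label{t3.1}
The {\em monodromy data} are $(s,B)$, where $B$ is as in \eqref{B} and
\begin{equation}\label{data}
s:=\tr T,\qquad \widehat y=b_1\,y+b_2\,Ty .
\end{equation}
\end{definition}

\begin{remark}\label{t3.2}
These are exactly the data of \cite{GH15}. Indeed, \eqref{A} is the equation for
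the flat sections $\underline\sigma_0Y$ of the normal form \cite[(8.15)]{GH15}
with $u_0^1=u^1_\infty=x$. Comparison of \eqref{y} with
\cite[(10.16), (10.17)]{GH15} identifies the distinguished flat sections, for
$z>0$, as
\[
\underline e^+_0=\tfrac i2\,\underline\sigma_0\,(-T^{-1}y,\;y),\qquad
\underline e^-_0=\tfrac i2\,\underline\sigma_0\,(Ty,\;y),\qquad
e^{-2}_\infty=\tfrac i2\,\underline\sigma_0\,\widehat y .
\]
In \cite{GH15}, $s$ and $B$ are defined by
$\underline e^-_0=\underline e^+_0
\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ and
$\underline e^-_\infty=\underline e^+_0B$. The first relation says
$Ty+T^{-1}y=sy$, that is, $s=\tr T$. The second column of the second relation
says $\widehat y=-b_2T^{-1}y+(b_1+sb_2)y=b_1y+b_2Ty$.
\end{remark}

\begin{lemma}\label{t3.3}
(a) For a real solution, $s$ and $B$ do not depend on $x$, and
\begin{equation}\label{U}
\dot y=Uy,\qquad
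U=\begin{pmatrix}-g&x(zf^{-2}+z^{-1})\\x(zf^2+z^{-1})&g\end{pmatrix}.
\end{equation}

(b) If $f$ has the data $(s,b_5,b_6)$, then $-f$ has the data $(s,-b_5,-b_6)$
and $f^{-1}$ has the data $(-s,b_5,-b_6)$.

(c) The constant solutions $\pm1$ have $s=0$ and $B=\pm{\bf 1}_2$.
\end{lemma}

\pf (a) By \eqref{sys}, $\dot A-z\partial_zU+[A,U]=0$. So the operator
$D:=x\partial_x-U$ maps families of solutions of \eqref{A} to families of
solutions. One checks directly that it commutes with both operations \eqref{T}.
By \eqref{y} and Cauchy's estimate in $x$, we have $Dy=O(z^{-1}e^{-x/z})$ for
$\arg z=\arg x$. Hence $Dy=\lambda(x)y$, and so $DTy=\lambda Ty$.
Differentiating \eqref{W} and using $\tr U=0$ gives $\lambda=0$. Thus $D$
annihilates $y$, $Ty$, $T^{-1}y$ and $\widehat y$, and the coefficients
$s,b_1,b_2$ of the linear relations between them are locally constant. This
holds for complex $x$ near $\R_{>0}$, so we can pass around the zeros and poles
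of $f$.

(b) Changing the sign of $f$ changes only the sign of $\widehat y$. Inverting
$f$ replaces $A,T,y,\widehat y$ by
$\sigma_1A\sigma_1,\,-\sigma_1T\sigma_1,\,-\sigma_1y,\,-\sigma_1\widehat y$.

(c) For $f=1$ we have $y=(1,-1)^te^{-x/z-xz}$, so $\widehat y=y$ and
$T^{-1}y=-Ty$. For $f=-1$ use (b).
\epf

At a point where $f>0$, the substitution
$\psi=\diag\bigl((f/z)^{1/2},(z/f)^{1/2}\bigr)Y$ preserves determinants and
turns \eqref{A} into
\begin{equation}\label{At}
z\partial_z\psi=\widetilde A\psi,\qquad
\widetilde A=\begin{pmatrix}g-\frac12&x(f^{-1}-fz^{-2})\\
-x(f^{-1}-fz^2)&\frac12-g\end{pmatrix}.
\end{equation}
We represent each solution by the vector $\psi(1)$. Then $T$ becomes the
transport matrix of \eqref{At} along the half circle $z=e^{i\theta}$,
$0\le\theta\le\pi$. The solution $y$ becomes the real vector
\[
(u,v)^t:=\bigl(f^{1/2}y_1(1),\,f^{-1/2}y_2(1)\bigr)^t,
\]
and $\widehat y$ becomes $-\sigma_1(u,v)^t$.

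\begin{lemma}\label{t3.4}
The numbers $s,b_5,b_6$ are real and satisfy \eqref{V}. At a point where $f>0$,
\begin{equation}\label{R}
T=\tfrac12s\,{\bf 1}_2+iR,\qquad
R=\begin{pmatrix}\rho&\mu\\-\mu&-\rho\end{pmatrix},\qquad
\rho^2-\mu^2=1-\tfrac14s^2
\end{equation}
with real $\rho,\mu$, and
\begin{equation}\label{b56}
2b_6=u^2-v^2,\qquad 2b_5=-\rho\,(u^2+v^2)-2\mu uv .
\end{equation}
\end{lemma}

\pf By lemma \ref{t3.3} (b) we may work at a point where $f>0$. Since
$\widetilde A$ is even in $z$, the transport from $1$ along the lower half
circle is $T^{-1}$. The symmetries
$\overline{\widetilde A(\bar z)}=\widetilde A(z)=-\sigma_1\widetilde
A(1/z)\sigma_1$ exchange the two half circles, so
$\overline T=T^{-1}=\sigma_1T\sigma_1$. Together with $\det T=1$ and
$T^{-1}=s{\bf 1}_2-T$, this shows that $s$ is real and gives \eqref{R}.

Now \eqref{data} and \eqref{W} read $\widehat y=b_5y+b_6Ry$ and
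$\det(y,Ry)=-2$. Hence $2b_6=\det(\widehat y,y)$ and
$2b_5=-\det(\widehat y,Ry)$, which is \eqref{b56}. Finally, apply $-\sigma_1$ to
$\widehat y=(b_5+b_6R)y$. As $\sigma_1R=-R\sigma_1$, the result is
$y=(b_5^2-b_6^2R^2)y$, and this is \eqref{V}.
\epf

\section{From a solution to its monodromy data}\label{s4}

\noindent
In this section $f$ is a nonconstant real solution. Its behaviour near $\infty$
is detected on the segment $0<z\le1$, and its behaviour near $0$ on the half
circle.

\begin{proposition}\label{t4.1}
(a) In case (II) of proposition \ref{t2.3}, $b_6$ is nonzero and has the sign
$\varepsilon$.

(b) In case (I), $B=\pm{\bf 1}_2$ where $\pm1=\lim_{x\to\infty}f(x)$.
\end{proposition}

\pf (a) Choose a crossing with $f=1$. There $g$ has the sign $\varepsilon$, and
the two off-diagonal entries of $A$ are equal. So
$z\partial_z(y_1^2-y_2^2)=2g(y_1^2+y_2^2)$, and \eqref{b56} gives
\begin{equation}\label{int}
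b_6=g\int_0^1(y_1^2+y_2^2)\,\frac{dz}z .
\end{equation}

(b) By lemma \ref{t3.3} (b) we may assume that $|f|<1$ and $f\to1$. Let $x$ be
large. For $0<z<f$ both off-diagonal entries of $A$ are negative, so
\[
z\partial_z(y_1y_2)=A_{12}y_2^2+A_{21}y_1^2<0 .
\]
As $y\to0$ for $z\to0$, it follows that $y_1y_2<0$ at $z=f$.

By proposition \ref{t2.3} there is a sequence of points $x\to\infty$ along which
$x(1-f^2)\to0$. Along it $g$ is bounded, because $K\le\frac14$, and so $A$ is
uniformly bounded for $z\in[f,1]$. This interval shrinks to a point, so the
transport across it tends to ${\bf 1}_2$. Along the sequence we therefore have
\begin{equation}\label{cone}
\limsup\frac{uv}{u^2+v^2}\le0 .
\end{equation}

On the other hand, \eqref{U} at $z=1$ says that
\[
(u\pm v)'=\pm(f+f^{-1})(u\pm v).
\]
If $u+v\neq0$, then $(u-v)/(u+v)\to0$ and the quotient in \eqref{cone} tends to
$\frac12$. Hence $v=-u$. This means $\widehat y=y$, so $B={\bf 1}_2$.
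\epf

\begin{proposition}\label{t4.2}
In the situation of proposition \ref{t2.4},
\begin{equation}\label{s}
s=2\cos(\pi\sqrt\kappa).
\end{equation}
Thus $s>2$ if $\kappa<0$, and $0\le s\le2$ if $\kappa\ge0$. In the latter case
$b_5$ has the sign which $f$ has near $0$.
\end{proposition}

\pf If $\kappa\ge0$, we may assume by lemma \ref{t3.3} (b) that $f>0$ near $0$.
In both cases we work along the sequence $x_n$ of proposition \ref{t2.4}, on
which $0<f<1$ and $g$ is bounded. Put
\[
A_1:=\widetilde A(1)=\begin{pmatrix}g-\frac12&h\\-h&\frac12-g\end{pmatrix},
\qquad h:=x(f^{-1}-f).
\]
Then $A_1^2=K\,{\bf 1}_2$, and $A_1$ is bounded because
$h^2=(g-\frac12)^2-K$. On the unit circle $\widetilde A-A_1=O(x)$. So
Gronwall's inequality gives
\[
T=e^{\pi iA_1}+O(x)
=\cos(\pi\sqrt K)\,{\bf 1}_2+i\,\frac{\sin(\pi\sqrt K)}{\sqrt K}\,A_1+O(x),
\]
where both coefficients are entire functions of $K$. Taking the trace and
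letting $n\to\infty$ proves \eqref{s}.

Suppose now that $\kappa\ge0$. Comparison with \eqref{R} shows
\[
\rho=(g-\tfrac12)\,\frac{\sin(\pi\sqrt K)}{\sqrt K}+O(x).
\]
The fraction has a positive limit, as $0\le\kappa\le\frac14$, and
$(g-\frac12)/x\to-\infty$. So $\rho<0$ for large $n$. Since $|s|\le2$,
\eqref{R} gives $|\mu|\le|\rho|$. Then \eqref{b56} shows $b_5\ge0$, and
\eqref{V} shows $b_5\ge1$.
\epf

\section{The 14 classes of real solutions}\label{s5}

\noindent{\bf Proof of theorem \ref{t1.1} (a), (b), (c):}
The constant solutions are covered by lemma \ref{t3.3} (c), so let $f$ be
nonconstant. Part (a) is the combination of propositions \ref{t2.3} and
\ref{t4.1}.

The inversion $f\mapsto f^{-1}$ exchanges $[0\pm]$ with $[\infty\pm]$ and
changes the signs of $s$ and $b_6$, so it preserves both tables. We may
therefore assume that $|f|<1$ on $(0,c)$. Then part (b) is the combination of
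propositions \ref{t2.4} and \ref{t4.2}.

For part (c) there are four cases.

(I), $\kappa\ge0$: There is no zero or pole, and $x_0$ is arbitrary.

(I), $\kappa<0$: There is no pole, and there is a last zero because
$f\to\pm1$. Take $x_0$ beyond it.

(II), $\kappa<0$: Take $x_0=c_1$.

(II), $\kappa\ge0$: The alternating sequence in $[c_1,\infty)$ begins with a
pole, and it is preceded by at most one zero. So zeros and poles alternate on
all of $\R_{>0}$. Take $x_0$ before the first of them.

As the signs in the symbols alternate, the two types can be joined in only one
way. So the stratum determines the sequence.
\epf

For part (d) we need solutions with prescribed initial data. Their existence is
a special case of the Painlev\'e property \cite{HL01}. On the real axis it has a
short proof, which we include.

\begin{lemma}\label{t5.1}
Every triple $(x,f,g)\in\R_{>0}\times\R^*\times\R$ is the initial datum of a
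real solution.
\end{lemma}

\pf Continue the local solution meromorphically to a maximal interval, and
suppose that this interval has an endpoint $q\in\R_{>0}$. Write
$f=\tan\vartheta$ with $\vartheta$ real analytic, so that
$\dot\vartheta=2fg/(1+f^2)$. Put $L:=K+f\dot\vartheta$. From \eqref{sys},
\eqref{K} and \eqref{dK} one computes
\[
\dot L=2\dot\vartheta^2,\qquad
(L-\tfrac14)\sin^22\vartheta
=\dot\vartheta^2-\dot\vartheta\sin2\vartheta\cos2\vartheta-4x^2\cos^22\vartheta .
\]
The first identity shows that the meromorphic function $L$ has no poles. The
second gives $\dot\vartheta^2\le2|L|+1+8x^2$. By Gronwall's inequality $L$ and
$\dot\vartheta$ are bounded near $q$, so $\vartheta$ has a limit there.

After replacing $f$ by $f^{-1}$ if necessary, $f$ and $\dot f$ are bounded near
$q$, and so is $K$ by \eqref{dK}. Thus $(w,\dot w,K)$ is a bounded solution of
the polynomial system \eqref{dK}, \eqref{ddw}, in which $f=xw$. It continues
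analytically past $q$, a contradiction.
\epf

\noindent{\bf Proof of theorem \ref{t1.1} (d):}
By lemma \ref{t3.3} (b), the symmetries permute the 14 strata in four orbits.
These are distinguished by whether $|s|\le2$ and whether $b_6=0$. It suffices to
find one solution for each orbit. The monodromy data are continuous functions of
the initial datum $(x,f,g)$.

The datum $(1,1,0)$ has $s=0$ and $b_6=0$. For small $g\ne0$, the datum
$(1,1,g)$ has $|s|<2$, and $b_6\neq0$ by \eqref{int}.

For the other two orbits consider the connected set
\[
\Omega:=\{(x,f,g)\mid x>0,\ 0<f<1,\ |g-\tfrac12|<x(f^{-1}-f)\},
\]
on which $K<0$. Let a solution lie in $\Omega$ at $x=p$. It has no crossing
before $p$, because $K\ge0$ at the last such crossing and $K$ would increase
from there to $p$. So $|f|<1$ and $K<0$ on $(0,p]$. Hence $\kappa<0$, and $s>2$
on all of $\Omega$.

The point $(1,1,\frac12)$ lies in the closure of $\Omega$ and has $b_6>0$ by
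\eqref{int}. So some solution $f$ with $b_6>0$ lies in $\Omega$ at a point $p$.
By proposition \ref{t2.4} (a) it is negative somewhere in $(0,p)$. There the
solution $-f$ lies in $\Omega$, and it has $b_6<0$. As $\Omega$ is connected,
$b_6$ also vanishes somewhere in $\Omega$.
\epf

\begin{remarks}\label{t5.2}
(i) Up to the symmetries, the sequences of zeros and poles are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
|s|\le2,\ B={\bf 1}_2&\text{empty}\\
|s|\le2,\ b_5\ge1,\ b_6<0&[0-][\infty+][0-][\infty+]\cdots\\
s>2,\ B={\bf 1}_2&\cdots[0-][0+][0-][0+]\\
s>2,\ b_6<0&\cdots[0+][0-][0+][0-][\infty+][0-][\infty+]\cdots
\end{array}
\]
In particular, a real solution is free of zeros and poles if and only if
$|s|\le2$ and $B=\pm{\bf 1}_2$.

(ii) When comparing with table (18.9) in the arXiv text of \cite{GH15}, one
should interchange the two symbols under the arrow in each of its last four
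rows. For instance, the first zero or pole of a solution which starts out
positive must carry the sign $-$. This does not affect
\cite[theorem 1.6]{GH15}.
\end{remarks}

\end{document}
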